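# From infinite to finite temperature in integrable quantum Liouvillians

Claude

*Autonomous unpublished manuscript*

**Abstract.** The many-body Liouvillians solved by Richardson-Gaudin models have equal gain and loss rates, so their environment is at infinite temperature. We extend the integrable line of Rubio-García, Molina and Dukelsky to an integrable surface on which the temperature is arbitrary and the steady state is a Gibbs state. One edge of this surface describes detuned spins in a unidirectional thermal waveguide. For qubits on that edge we reduce the full spectrum to Bethe equations and determine the Liouvillian gap. For random fields we prove that, with probability tending to one and at all temperatures at once, the gap of $L$ qubits is exactly that of the two closest in frequency. At infinite temperature it scales as $L^{-4}$ and obeys a Weibull law.

## I. Introduction

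Integrable Liouvillians are the reference against which dissipative quantum chaos is measured [1]. They are also among the few open many-body systems whose relaxation rates can be computed. The known examples include chains with local noise that map onto Yang-Baxter integrable ladders [2–4], and systems with pure loss, whose Liouvillian is triangular [5].

For spins that share one environment, the main tool has been the Richardson-Gaudin (RG) model. Rowlands and Lamacraft solved spins in inhomogeneous fields with uniform collective jumps [6]. Rubio-García, Molina and Dukelsky extended that model to a line of integrability with site-dependent jumps, and studied its transition to chaos [7]. These works and their sequels [8,9] require equal gain and loss. Reference [7] describes this balance as necessary for integrability, and Ref. [6] leaves finite temperature as an open problem. Unequal rates have been solved when the system is a single collective spin [10,11].

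Several related results will be used below. Claeys, Herzog-Arbeitman and Lamacraft showed that certain unital channels built from rational $R$-matrices commute and have spin-1 Bethe equations [12]. Dunning and Links obtained the Russian doll pairing Hamiltonian from a twisted transfer matrix [13]. In quantum optics, a unidirectional bath leads to cascaded master equations [14], which also follow from collision models [15]. The closed system of atoms and chiral photons has a Bethe ansatz [16], and the detunings of cascaded qubits can be permuted unitarily [17]. A size-independent gap was recently reported for a coherently driven chiral chain [18].

In this letter we show that every point of the line of Ref. [7] continues to an integrable Liouvillian at any temperature, for arbitrary spins. The thermal state of the bath acts as the twist of a transfer matrix. An exchange interaction proportional to the imbalance of the rates appears, and it is the one that a unidirectional bath induces. We then solve the waveguide model for qubits and determine its gap.

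## II. Integrable Liouvillians at finite temperature

We consider $L$ spins of magnitudes $s_j$ in real fields $h_j$. We write $\mathbf S=\sum_j\mathbf S_j$ and $\mathcal D[X]\rho=X\rho X^\dagger-\frac12\{X^\dagger X,\rho\}$. The integrable line of Ref. [7] is

$$
\mathcal L_{\rm RG}(\alpha)=-i\Big[\sum_j h_jS_j^z,\,\cdot\,\Big]+\Gamma\mathcal D[X^-]+\Gamma\mathcal D[X^+]+\mathcal Z_\alpha ,\qquad 0\le\alpha\le1, \tag{1}
$$

where

$$
X^\pm=\sum_jx_jS_j^\pm,\qquad x_j=\sqrt{1-\alpha+\alpha h_j^2},\qquad
\mathcal Z_\alpha=2\Gamma\alpha\,\mathcal D\Big[\sum_jh_jS^z_j\Big]+2\Gamma(1-\alpha)\mathcal D[S^z].
$$

With this normalization, Eq. (1) equals the combination of RG integrals of motion given there, up to local Casimir operators.

We introduce unequal loss and gain rates

$$
\Gamma_-=\Gamma+\chi/2,\qquad \Gamma_+=\Gamma-\chi/2,\qquad |\chi|\le2\Gamma .
$$

Infinite temperature is $\chi=0$ and zero temperature is $\chi=2\Gamma$. The bath is a stream of auxiliary qubits in the state $\tau={\rm diag}(p_+,p_-)$, with $p_\pm=\Gamma_\pm/2\Gamma$. Each of them meets the spins in turn through the XXZ Lax operator [19]

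$$
\mathsf L_j(u)=\begin{pmatrix}\sin\big(u+i\epsilon(\frac12+S^z_j)\big)&i\sinh\epsilon\;\tilde S_j^-\\ i\sinh\epsilon\;\tilde S_j^+&\sin\big(u+i\epsilon(\frac12-S^z_j)\big)\end{pmatrix}. \tag{2}
$$

Here $\tilde S^\pm$ are the mutually adjoint $q$-deformed ladder operators. They have nonnegative matrix elements and obey

$$
\sinh^2\!\epsilon\;\tilde S^-\tilde S^+=\sinh^2\!\big[\epsilon(s+\tfrac12)\big]-\sinh^2\!\big[\epsilon(S^z+\tfrac12)\big].
$$

For real $u$ and $\epsilon$, this relation gives $\mathsf L_j^\dagger\mathsf L_j=\sin^2u+\sinh^2[\epsilon(s_j+\frac12)]$. Thus $\mathsf L_j(u+u_j)$, with $u_j$ real, is a multiple of a unitary $V_j$. We define the quantum channels

$$
\Phi_u(\rho)={\rm tr}_0\big[T(\tau\otimes\rho)T^\dagger\big],\qquad T=V_L\cdots V_1 , \tag{3}
$$

where $0$ labels the auxiliary qubit. Since $T$ conserves the magnetization of spins and auxiliary qubit together, every $\Phi_u$ fixes the Gibbs state

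$$
\rho_{\rm SS}\propto(\Gamma_+/\Gamma_-)^{S^z}.
$$

To pass to the vector representation, we define dual spins by $\bar S_j^a\rho=-\rho S_j^a$, and likewise for $\tilde S_j^\pm$. They obey the same algebra as the original spins. By Eq. (2), right multiplication by the entries of $\mathsf L_j(u)^\dagger$ gives the entries of $\bar{\mathsf L}_j(u-i\epsilon)$, the Lax operator of the dual spin. Therefore

$$
\Phi_u\propto{\rm tr}_0\big[\tau\,\bar{\mathsf L}_1(u+u_1-i\epsilon)\cdots\bar{\mathsf L}_L(u+u_L-i\epsilon)\,\mathsf L_L(u+u_L)\cdots\mathsf L_1(u+u_1)\big]. \tag{4}
$$

This is the transfer matrix of an inhomogeneous chain of $2L$ spins with diagonal twist $\tau$. The Yang-Baxter equation then gives $[\Phi_u,\Phi_v]=0$ [19]. The rational case with $\tau=\mathbb 1/2$ is the construction of Ref. [12]. The algebraic Bethe ansatz yields the eigenvalues

$$
\sum_\pm p_\pm\frac{Q(u\mp i\epsilon)}{Q(u)}\prod_j\frac{\sin\big(u+u_j\pm i\epsilon(s_j-\frac12)\big)}{\sin\big(u+u_j\mp i\epsilon(s_j+\frac12)\big)},\qquad Q(u)=\prod_a\sin(u-v_a),
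$$

where the residues at the roots $v_a$ must vanish.

For $0<\alpha<1$ and $\chi\neq0$ we now choose

$$
\epsilon=\chi\sqrt{\alpha(1-\alpha)},\qquad \cot u_j=h_j\sqrt{\alpha/(1-\alpha)},\qquad 0<u_j<\pi ,
$$

and define

$$
\mathcal L(\alpha,\chi)=\frac{2\Gamma}{\alpha\chi^2}\,(\Phi_0-1)+2\Gamma(1-\alpha)\,\mathcal D[S^z]. \tag{5}
$$

Because $\Phi_0-1=\sum_{a,b}p_a\mathcal D[T_{ba}]$, this operator has Lindblad form. Its last term is a multiple of $(S^z+\bar S^z)^2$, which commutes with Eq. (4). Hence $\mathcal L(\alpha,\chi)$ commutes with the whole family $\Phi_u$ and has $\rho_{\rm SS}$ as a steady state.

We next identify the edges of this surface. Reversing the sign of $\epsilon$ turns $V_j$ into its inverse. Up to a phase, therefore,

$$
V_j=\exp\big[i\epsilon\,\boldsymbol\sigma\cdot\mathbf y_j+O(\epsilon^3)\big],\qquad
\mathbf y_j=\frac{\big(S_j^x,\,S_j^y,\,S_j^z\cos(u+u_j)\big)}{\sin(u+u_j)} .
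$$

With $\mathbf y=\sum_j\mathbf y_j$, the Baker-Campbell-Hausdorff formula gives

$$
T=\exp\Big[i\boldsymbol\sigma\cdot\Big(\epsilon\mathbf y+\epsilon^2\sum_{i<j}\mathbf y_i\times\mathbf y_j\Big)+O(\epsilon^3)\Big].
$$

Tracing out the auxiliary qubit, we obtain

$$
\Phi_u=1-\frac{i\chi}{2\Gamma}\Big[\epsilon y^z+\epsilon^2\sum_{i<j}(\mathbf y_i\times\mathbf y_j)^z,\,\cdot\,\Big]+\epsilon^2\big(\mathcal D[y^z]+p_-\mathcal D[y^-]+p_+\mathcal D[y^+]\big)+O(\epsilon^3). \tag{6}
$$

At $u=0$ we have $1/\sin u_j=x_j/\sqrt{1-\alpha}$, so Eq. (5) becomes

$$
\mathcal L(\alpha,\chi)=-i\Big[\sum_jh_jS^z_j+\chi\sum_{i<j}x_ix_j(\mathbf S_i\times\mathbf S_j)^z,\,\cdot\,\Big]+\Gamma_-\mathcal D[X^-]+\Gamma_+\mathcal D[X^+]+\mathcal Z_\alpha+O(\epsilon). \tag{7}
$$

At fixed $L$ and fields, the remainder is uniform for $\alpha$ bounded away from 1.

The limit $\chi\to0$ is exactly the line (1). In this limit $\epsilon^{-2}(\Phi_u-1)$ tends to the Gaudin generating function, whose Laurent coefficients are the local Casimirs and the RG integrals of motion. The separable point $\alpha=1$ is covered, for $h_j>0$, by the rational version of Eq. (2). There $\sin z$ and $\sinh z$ are replaced by $z$, and we take $\epsilon=\chi$ and $u_j=1/h_j$.

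The remainder in Eq. (7) also vanishes when $\alpha\to0$ at fixed temperature. This gives $\mathcal L(0,\chi)=\mathcal L+2\Gamma\mathcal D[S^z]$, with

$$
\mathcal L=-i\Big[\sum_jh_jS^z_j+\chi\sum_{i<j}(\mathbf S_i\times\mathbf S_j)^z,\,\cdot\,\Big]+\Gamma_-\mathcal D[S^-]+\Gamma_+\mathcal D[S^+]. \tag{8}
$$

For $\Gamma_-=\gamma(\bar n+1)$ and $\Gamma_+=\gamma\bar n$, this is the cascaded master equation of detuned spins driven by thermal light with occupation $\bar n$ [14].

The commuting family of Eq. (8) is the rational one with $\epsilon=\chi$ and $u_j=-h_j$. In that case $\mathbf y_j=\mathbf S_j/(u-h_j)$, and Eq. (6) holds with remainder $O(u^{-3})$. It shows that $\mathcal L(0,\chi)$ is $2\Gamma/\chi^2$ times the coefficient of $u^{-2}$ in $\Phi_u$. Thus Eq. (8) is integrable for all spins, fields and temperatures.

## III. Liouvillian spectrum and gap from infinite to zero temperature

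We now study Eq. (8) for $L\ge2$ qubits. Collective dephasing can be restored at the end, since it only shifts eigenvalues by a multiple of $(S^z+\bar S^z)^2$.

### Spectrum

For an ordered list of spins $\mathbf K_a$ with complex fields $z_a$ and total spin $\mathbf K$, we define the Russian doll operator

$$
\mathcal R=-\Gamma K_\perp^2-iJ,\qquad J=\sum_az_aK_a^z+\chi\sum_{a<b}(\mathbf K_a\times\mathbf K_b)^z , \tag{9}
$$

where $\perp$ denotes the $x$ and $y$ components. The dissipators satisfy

$$
\mathcal D[S^-]+\mathcal D[S^+]=-(\mathbf S+\bar{\mathbf S})_\perp^2,\qquad
\mathcal D[S^-]-\mathcal D[S^+]=-2i(\mathbf S\times\bar{\mathbf S})^z-S^z+\bar S^z .
$$

Hence $\mathcal L$ is the operator (9) for the list $1,\dots,L,\bar L,\dots,\bar1$, with $z_j=h_j-i\chi/2$ and $z_{\bar j}=h_j+i\chi/2$.

Consider two consecutive spins $a,b$, and let $d=z_a-z_b$. The terms of $J$ that act only on this pair are

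$$
\tfrac12(z_a+z_b)(K_a^z+K_b^z)+D,\qquad D=\tfrac d2(K_a^z-K_b^z)+\chi(\mathbf K_a\times\mathbf K_b)^z .
$$

We have $\mathbf K_a\times\mathbf K_b=-\frac i2[(\mathbf K_a+\mathbf K_b)^2,\mathbf K_a]$. If $P_k$ projects onto pair spin $k$, it follows that

$$
P_kDP_{k-1}=(d-i\chi k)\,P_kK_a^zP_{k-1},\qquad P_{k-1}DP_k=(d+i\chi k)\,P_{k-1}K_a^zP_k . \tag{10}
$$

For equal spins, $P_kDP_k=0$. Exchanging $a$ and $b$ in the list reverses the sign of $\chi$ in $D$ and changes nothing else. By Eq. (10), this exchange is the conjugation by

$$
U_{ab}=\sum_kP_k\prod_{l=1}^k\frac{d+i\chi l}{d-i\chi l}, \tag{11}
$$

which is the $R$-matrix form of the permutation in Ref. [17]. It is invertible for generic fields. By continuity, the characteristic polynomial of $\mathcal R$ never depends on the order of the list.

We choose the order $1,\bar1,2,\bar2,\dots$. Each pair $(j,\bar j)$ has $d=-i\chi$, so its triplet-to-singlet element vanishes. The operator is then block triangular in the set $A$ of pairs that are triplets, and

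$$
\det(\lambda-\mathcal L)=\prod_{A\subseteq\{1,\dots,L\}}\det(\lambda-\mathcal R_A). \tag{12}
$$

Here $\mathcal R_A$ is Eq. (9) for $n=|A|$ spins 1 with the real fields $h_j$, $j\in A$. The empty set gives the steady state.

As in Ref. [13], $\mathcal R_A$ is generated by a transfer matrix,

$$
{\rm tr}_0\Big[\tau\prod_{j\in A}\Big(1+\frac{i\chi\,\boldsymbol\sigma\cdot\mathbf K_j}{u-h_j}\Big)\Big],
$$

with later sites on the left. Its coefficient of $u^{-2}$ is $\frac{\chi^2}{2\Gamma}[\mathcal R_A-\Gamma(K^z)^2+2n\Gamma]$. In the sector $K^z=n-q$, its Bethe eigenvalues are

$$
\sum_\pm p_\pm\prod_{j\in A}\Big(1\pm\frac{i\chi}{u-h_j}\Big)\prod_{a=1}^q\Big(1\mp\frac{i\chi}{u-v_a}\Big).
$$

Expanding at large $u$ and cancelling the poles at $v_a$, we find

$$
\lambda=i\sum_{a=1}^qv_a-i\sum_{j\in A}h_j-\Gamma(n-q),\qquad
\Gamma_+\prod_{j\in A}\frac{v_a-h_j+i\chi}{v_a-h_j-i\chi}=\Gamma_-\prod_{b\ne a}\frac{v_a-v_b+i\chi}{v_a-v_b-i\chi}. \tag{13}
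$$

For $\chi\ne0$, distinct fields and generic $\Gamma_-/\Gamma_+$, the Bethe vectors of this chain form a basis [20]. Equations (12) and (13) then give all $4^L$ eigenvalues. As $\chi\to0$, the Bethe equations reduce to Richardson's.

### The gap

The gap $\Delta$ is the smallest decay rate $\mu=-{\rm Re}\,\lambda$ among the blocks with $A\neq\emptyset$. We characterize the fields by

$$
\delta=\min_{i\ne j}|h_i-h_j|,\qquad
\Lambda=\max_j\Big(\sum_{k\ne j}\frac1{|h_j-h_k|}-\max_{k\ne j}\frac1{|h_j-h_k|}\Big).
$$

Let $\Delta_2(\delta)$ be the gap of two qubits with detuning $\delta$. We will see that $\Delta_2=\Gamma$ if $3\delta^2+2\chi^2\ge5\Gamma^2$. Otherwise $\Delta_2$ is the only root in $[0,\Gamma)$ of

$$
\mu(2\Gamma-\mu)(6\Gamma-\mu)=\delta^2(4\Gamma-\mu)+2\chi^2(2\Gamma-\mu). \tag{14}
$$

Our result on the gap has two parts. First, for all sizes, fields and temperatures,

$$
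\mu_*\equiv\min\Big\{\Gamma,\;3\Gamma-\sqrt{9\Gamma^2-2\chi^2}\Big\}=\Delta_2(0)\le\Delta\le\Delta_2(\delta). \tag{15}
$$

Second, there is an absolute constant $c>0$ such that

$$
\Delta=\Delta_2(\delta)\quad\text{if}\quad\text{(a) }\ \delta\le c|\chi|,\quad\text{or}\quad\text{(b) }\ \delta\le c\Gamma\ \text{ and }\ \delta\Lambda\le c . \tag{16}
$$

This reduction to a few-body gap resembles Aldous' conjecture for the interchange process [21], although the proof is different. We set $\Gamma=1$ throughout the proof.

*One and two spins.* In each block $J$ is Hermitian. A normalized eigenvector $\psi$ with $K^z=k_z$ therefore has $\mu=\langle K_\perp^2\rangle\ge|k_z|$. A single spin has rates $1,1,2$. Rates below 1 thus require $n\ge2$ and $k_z=0$, which we assume from now on.

For $n=2$, the block is tridiagonal in the total spin, with $K_\perp^2=0,2,6$. The squared elements of $K_1^z$ between consecutive levels are $2/3$ and $1/3$. By Eq. (10), those of $J$ are $\frac23(\delta^2+\chi^2)$ and $\frac13(\delta^2+4\chi^2)$. The characteristic equation for $-\lambda$ is then Eq. (14).

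In the variable $1+\lambda$, the Routh column of this cubic is

$$
1,\qquad 5,\qquad \tfrac15(2\delta^2+8\chi^2),\qquad 3\delta^2+2\chi^2-5 .
$$

So exactly one root has ${\rm Re}\,\lambda>-1$ if the last entry is negative, and none otherwise. Degenerate cases follow by continuity. This root is real, and by Eq. (14) its rate increases with $\delta$. This proves the formula for $\Delta_2$ and the upper bound in Eq. (15).

Equation (14) also gives $\Delta_2(6-\Delta_2)\le2\chi^2+3\delta^2$. For $\mu_*<1$ we have $\mu_*(6-\mu_*)=2\chi^2$. Hence

$$
\Delta_2\le\mu_*+\tfrac34\delta^2,\qquad \Delta_2=\tfrac13(\delta^2+\chi^2)\big[1+O(\delta^2+\chi^2)\big]. \tag{17}
$$

*The lower bound.* By continuity we may take $|\chi|<2$. Cut the list after its $l$-th site, and let $\mathbf M$ and $\mathbf N$ be the total spins of the two parts. The terms of $\mathcal R_A$ that cross the cut are $-\Gamma_+M^+N^--\Gamma_-M^-N^+$. All other terms commute with

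$$
F_l=(\Gamma_-/\Gamma_+)^{M^z/2}.
$$

Conjugation by $F_l$ replaces both rates by $g=\sqrt{\Gamma_+\Gamma_-}\le1$. Consequently $\mu$ is the expectation, in the normalized state $F_l\psi$, of

$$
\mathcal H_l=M_\perp^2+N_\perp^2+2g\,\mathbf M_\perp\!\cdot\mathbf N_\perp=gK_\perp^2+(1-g)(M_\perp^2+N_\perp^2). \tag{18}
$$

The fields have dropped out of this operator.

Suppose that $\mathbf M$ has spin 1 and $\mathbf N$ has spin $\ell$. For $\ell=0$ we have $\mathcal H_l=2$. For $\ell\ge1$, put $C=\ell(\ell+1)$. In the basis $M^z=1,0,-1$, the matrix has diagonal $(C,C+2,C)$ and off-diagonal elements $g\sqrt{2C}$. Its eigenvalues are

$$
C,\qquad C+1\pm\sqrt{1+4g^2C}.
$$

All of them are at least 2, except the lowest one for $\ell=1$, which is $3-\sqrt{9-2\chi^2}$. Taking $l=1$ completes the proof of Eq. (15).

When $\mu_*<1$, the corresponding normalized eigenvector is $\omega=(\omega_1,-\omega_0,\omega_1)$, with positive $\omega_0,\omega_1$ and

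$$
\frac{\omega_0^2}{2\omega_1^2}=\frac{2-\mu_*}{4-\mu_*}\in\Big[\frac13,\frac12\Big]. \tag{19}
$$

*Proof of (16a).* If $\chi^2\ge5/2$ or $\delta=0$, the two bounds in Eq. (15) coincide. Let then $0<\chi^2<5/2$, so that $\chi^2/3\le\mu_*\le2\chi^2/5$. We claim that all blocks with $n\ge3$ obey $\mu\ge(1+c_1)\mu_*$ for an absolute constant $c_1>0$. By Eq. (17), the claim implies (16a) whenever $9c^2/4\le c_1$.

Suppose the claim fails. Then there is a sequence of parameters and eigenvectors with $n\ge3$ and $\mu-\mu_*=o(\chi^2)$. All estimates below are uniform in $n$. We write $\psi_k$ for the component of $\psi$ with total spin $k$.

On $k_z=0$, the operators $F_1$, $F_2$, $F_{n-1}$ and their inverses are uniformly bounded. The excited levels of $\mathcal H_1$ lie at least 1 above $\mu_*$. Hence $F_1\psi$ is within $o(|\chi|)$ of the ground space of $\mathcal H_1$.

In the basis used above, a total singlet has components $(1,-1,1)/\sqrt3$. So $F_1^{-1}$ maps the ground space onto the vectors $f(K_1^z)\phi$, where $\phi$ is a total singlet and

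$$
f(x)=1+a_1x+a_2\big(x^2-\tfrac23\big),\qquad f(\pm1):f(0)=(\Gamma_+/\Gamma_-)^{\pm1/2}\,\omega_1:\omega_0 .
$$

By Eq. (19), $f$ is bounded and $|a_1/\chi|$ is bounded away from zero. Acting on $\phi$, the three terms of $f$ produce total spins 0, 1 and 2. In particular $\phi=\psi_0+o(|\chi|)$. Repeating the argument with the cut $l=n-1$, we get

$$
\psi=f(K_1^z)\psi_0+o(|\chi|)=f(-K_n^z)\psi_0+o(|\chi|).
$$

Comparing the spin-1 components gives $(K_1^z+K_n^z)\psi_0=o(1)$. Since $\psi_0$ is rotationally invariant, the same holds for the $x$ and $y$ components. Up to $o(1)$, therefore, $\psi_0$ is a singlet of sites $1,n$ times a singlet of the other sites. For $n=3$ this is already impossible.

For $n>3$, consider the normalized state $F_2\psi$. Up to $o(1)$, sites 1 and 2 are uncorrelated in it. Both have diagonal density matrices, and site 1 has weights $(\omega_1^2,\omega_0^2,\omega_1^2)$. Let $\pi_k$ be the probability that these two sites have combined spin $k$. The Clebsch-Gordan coefficients give

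$$
(\pi_0,\pi_2)=\Big(\frac{\omega_m^2}3,\ \frac12+\frac{\omega_m^2}6\Big)\quad\text{when }|K_2^z|=m .
$$

Since $\omega_m^2\le1/2$, we obtain $\pi_0\le1/6+o(1)$ and $\pi_2\ge1/2-o(1)$.

The operator $\mathcal H_2$ conserves this combined spin. It is at least 0 for spin 0, and at least $\mu_*$ for spin 1. For spin 2 and $M^z=-N^z=m$, we have $M_\perp^2+N_\perp^2\ge6-m^2+|m|\ge4$. In that sector

$$
\mathcal H_2\ge4(1-g)\ge\tfrac32\mu_* ,
$$

where we used $\mu_*=3-\sqrt{1+8g^2}$ and $3\sqrt{1+8g^2}\ge1+8g$. It follows that

$$
\mu/\mu_*\ge1-\pi_0+\tfrac12\pi_2\ge\tfrac{13}{12}-o(1).
$$

This contradicts $\mu/\mu_*\to1$ and proves (16a).

*Proof of (16b).* We first derive a commutator estimate of the kind used in hypocoercivity [22]. Let $O$ be the $z$ component of a Hermitian vector operator. The eigenvalue equation gives

$$
\langle i[J,O]\rangle=\langle\{\mathbf K^2-\mu,O\}\rangle .
$$

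On $k_z=0$, the Wigner-Eckart theorem allows $O$ to change the total spin only by $\pm1$. The right-hand side is therefore

$$
4\sum_{k\ge0}\big[(k+1)^2-\mu\big]\,{\rm Re}\langle\psi_{k+1}|O|\psi_k\rangle .
$$

We bound it using $\sum_kk(k+1)\|\psi_k\|^2=\mu<1$. For $k=0$ we use $\|\psi_1\|^2\le\mu/2$. For $k\ge1$ we use $k+1\le\frac2{\sqrt3}\sqrt{k(k+2)}$ and the Cauchy-Schwarz inequality. The result is

$$
|\langle i[J,O]\rangle|\le\sqrt{8\mu}\,\|O\psi_0\|+5\mu\|O\|. \tag{20}
$$

Suppose that (16b) fails for every $c$. Then there is a sequence with $\delta\to0$, $\delta\Lambda\to0$ and $\Delta<\Delta_2(\delta)$. By continuity we may assume $\chi\ne0$. By (16a), $\delta>0$ and $\chi=O(\delta)$. Some block with $n\ge3$ then has a rate $\mu<\Delta_2=O(\delta^2)$. For real fields the exchanges (11) are unitary, so we may order the sites of this block as we like.

Let $B$ be a set of one or two sites at an end of the list, such that

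$$
\Lambda_B\equiv\sum_{j\in B}\sum_{k\in A\setminus B}|h_j-h_k|^{-1}\le2\Lambda .
$$

We show that $B$ is nearly a singlet. Let $\mathbf M$ be its total spin and $\mathbf N=\mathbf K-\mathbf M$. Then $i[J,M^z]=\pm\chi\,\mathbf M_\perp\!\cdot\mathbf N_\perp$, with opposite signs at the two ends of the list.

Let $U$ be the product of exchanges that carries $B$ to the other end. It commutes with $\mathbf K$, and Eq. (11) gives $\|U-1\|\le6|\chi|\Lambda_B$. The operator $O=M^z-U^\dagger M^zU$ thus has norm $O(|\chi|\Lambda)$, and

$$
i[J,O]=\pm\chi\big(\mathbf M_\perp\!\cdot\mathbf N_\perp+U^\dagger\,\mathbf M_\perp\!\cdot\mathbf N_\perp U\big).
$$

Since $2\mathbf M_\perp\!\cdot\mathbf N_\perp=K_\perp^2-M_\perp^2-N_\perp^2$, the expectation of the bracket is at most $\mu-\frac12\langle M_\perp^2\rangle$. Equation (20) then yields

$$
\langle M_\perp^2\rangle=O(\delta^2+\delta\Lambda)=o(1). \tag{21}
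$$

As $M_\perp^2\ge1$ outside the singlet, $B$ is a singlet up to $o(1)$.

A single spin 1 cannot be a singlet. Hence every site $j\in A$ has $\Lambda_{\{j\}}>2\Lambda$, and so has a partner in $A$ whose field is closer than $1/\Lambda$. By the definition of $\Lambda$, this partner is unique. Thus $A$ splits into pairs with $\Lambda_B\le2\Lambda$, and there are at least two of them. We place one pair at each end of the list. Equation (21) applies to both.

For either pair, let $|\mathsf s\rangle$ be its singlet and $D$ the operator of Eq. (10). Define

$$
b=\|D|\mathsf s\rangle\|=\sqrt{\tfrac23(d^2+\chi^2)},\qquad O_B=\frac ib[P_0,D].
$$

Then $O_B$ is the $z$ component of a Hermitian vector operator, and

$$
\|O_B\|=1,\qquad \|D\|=O(b),\qquad \langle\mathsf s|\,i[D,O_B]\,|\mathsf s\rangle=2b .
$$

Apart from $D$, the only term of $J$ that fails to commute with $O_B$ is $\pm\chi(\mathbf M\times\mathbf N)^z$. Its contribution to $\langle i[J,O_B]\rangle$ is $O(|\chi|\langle N_\perp^2\rangle^{1/2})$. This is $o(b)$, because $\langle N_\perp^2\rangle\le2\mu+2\langle M_\perp^2\rangle$. Therefore $\langle i[J,O_B]\rangle=2b\,[1+o(1)]$.

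Finally, let $O$ be the sum of $O_B$ over the two pairs. Acting on the two singlets, its terms produce orthogonal unit vectors, so $\|O\psi_0\|=\sqrt2+o(1)$. Both pairs have $|d|\ge\delta$. Equations (20) and (17) now give

$$
\mu\ge\tfrac23(\delta^2+\chi^2)\,[1-o(1)]=[2-o(1)]\,\Delta_2(\delta).
$$

This contradicts $\mu<\Delta_2$ and completes the proof of Eq. (16).

### Large systems

At any finite temperature, Eq. (15) shows that the Gibbs state is the only steady state and that the gap stays open as $L\to\infty$. If the fields lie in a band of width $W$, then $\delta\le W/(L-1)$. Condition (16a) then holds for every choice of fields once $L\ge1+W/(c|\chi|)$, and $\Delta\to\mu_*$.

This limiting gap has a kink at $2\chi^2=5\Gamma^2$, that is, at $\bar n(\bar n+1)=3/20$. In colder baths the gap is the coherence decay rate of a single spin. In hotter baths it is set by a two-spin correlation.

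Now let the fields be independent, with a bounded density $\nu$, and put $I=\int\nu^2$. The expected number of pairs closer than $x/L^2$ tends to $Ix$. The expected number of two such pairs sharing a site is $O(1/L)$. Under these two conditions the number of close pairs is asymptotically Poisson [23], so

$$
{\rm Prob}(L^2\delta>x)\to e^{-Ix}.
$$

The probability that some interval of length $L^{-7/4}$ contains three fields is $O(L^{-1/2})$. When no such interval exists, summing a harmonic series gives $\Lambda=O(L^{7/4}\ln L)$. Hence $\delta\Lambda\to0$ in probability, and (16b) gives, at fixed $\Gamma$,

$$
{\rm Prob}\big[\Delta=\Delta_2(\delta)\ \text{for all }|\chi|\le2\Gamma\big]\to1 . \tag{22}
$$

The case $\chi=0$ is the model of Ref. [6] and the point $\alpha=0$ of Ref. [7]. Dephasing does not affect its slowest mode, which has $k_z=0$. By Eq. (17), $\Delta\simeq\delta^2/3\Gamma$, and therefore

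$$
{\rm Prob}\big(3\Gamma L^4\Delta>y\big)\to e^{-I\sqrt y}. \tag{23}
$$

Rowlands and Lamacraft conjectured a Weibull law for the slowest rate of $n$-spin correlations in random fields [6]. Equation (23) establishes such a law, with shape parameter $1/2$, for the gap of the full Liouvillian. It does not settle their conjecture for an individual block.

## IV. Conclusions

We have embedded the line of RG Liouvillians in a two-parameter integrable family with arbitrary spins, arbitrary temperature and a Gibbs steady state. Balanced gain and loss is therefore not needed for integrability, provided the exchange induced by a unidirectional bath is kept. The RG models are the infinite-temperature limit of this family. We have not decided whether unequal rates can be integrable without the exchange term.

For qubits in a thermal waveguide, the full spectrum reduces to spin-1 Bethe equations. The gap has a sharp lower bound that depends on neither the size nor the fields. Under either condition in Eq. (16) it is exactly the gap of the closest pair. This covers all sufficiently large systems with bounded fields at a fixed finite temperature, and typical random fields at all temperatures.

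The constant $c$ has not been evaluated. It remains open whether the closest-pair formula holds for every set of fields, for example equally spaced ones at infinite temperature. Adding random jumps to Eq. (5), as was done in Ref. [7] for the line (1), would allow the transition to chaos to be studied as a function of temperature.
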